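# Finite simple groups whose enhanced power graph is perfect or $C_4$-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite simple groups whose enhanced power graph is perfect, answering a question of Cameron in the case of simple groups. We also determine the simple groups whose enhanced power graph has no induced 4-cycle, completing a theorem of Bubboloni, Fumagalli and Praeger.

## 1. Introduction

All groups are finite. The *enhanced power graph* $\mathcal E(G)$ has vertex set $G$, and distinct elements are adjacent when they generate a cyclic group. A *hole* is an induced cycle of length at least 4. A graph is a *cograph* if it has no induced path $P_4$ on four vertices, and *chordal* if it has no hole. It is *perfect* if each induced subgraph has equal clique and chromatic numbers. Cographs and chordal graphs are perfect.

Cameron [Ca, Question 14] asked for which groups $\mathcal E(G)$ is perfect, a cograph, or chordal. We write $L_n(q)=\mathrm{PSL}_n(q)$ and $U_n(q)=\mathrm{PSU}_n(q)$.

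### Previous results

Bubboloni, Fumagalli and Praeger [BFP, Theorem A] proved that if $\mathcal E(G)$ is a cograph then it is chordal. For nonabelian simple $G$, the following is known.

* $\mathcal E(G)$ is a cograph if and only if $G$ is $L_2(q)$, $\mathrm{Sz}(q)$ or $L_3(4)$ [BFP, Theorem B].
* $\mathcal E(G)$ is $C_4$-free for these groups and for $A_7$, $M_{11}$, $J_1$. Any further example is among $L_3(q)$, $U_3(q)$, ${}^2G_2(q)$, ${}^2F_4(2)'$, where for $L_3(q)$ the number $q$ is an odd prime and $(q-1)/(3,q-1)$ is a prime power [BFP, Theorem B]. These cases were left open.
* $\mathcal E(G)$ is chordal if and only if $G$ is $L_2(q)$, $\mathrm{Sz}(q)$, $L_3(4)$ or $A_7$ (Manna [Man]).
* $\mathcal E(A_n)$ is perfect if and only if $n\le 8$ (Bošnjak, Madarász and Zahirović [BMZ]).

For related graphs, Biswas, Cameron, Das and Dey [BCDD] have partial results on the simple groups with perfect difference graph. Britnell and Gill [BG] classified the quasisimple groups with perfect commuting graph.

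### New results

Write $N[x]$ for the closed neighbourhood of $x$ in $\mathcal E(G)$. Call an edge $xy$ *essential* if neither of $N[x]$, $N[y]$ contains the other. Let $\mathcal E^*(G)$ be the graph on $G$ formed by the essential edges. By [BFP], $\mathcal E(G)$ is a cograph exactly when $\mathcal E^*(G)$ has no edges.

**Theorem 1.** *For a nonabelian simple group $G$ the following are equivalent.*

1. *$\mathcal E(G)$ is perfect.*
2. *$\mathcal E(G)$ has no hole of odd length.*
3. *$\mathcal E^*(G)$ is bipartite.*
4. *$G$ is isomorphic to one of:*
   * *$L_2(q)$, $\mathrm{Sz}(q)$ or ${}^2G_2(q)$;*
   * *$L_3(q)$, where $(q-1)/(3,q-1)$ has at most one prime divisor;*
   * *$U_3(q)$, where $(q+1)/(3,q+1)$ has at most one prime divisor;*
   * *$A_7$, $A_8$, $L_4(3)$, $U_4(2)$, $U_4(3)$, $U_5(2)$, $G_2(3)$, $G_2(4)$, ${}^2F_4(2)'$;*
   * *$M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_2$, $\mathrm{Suz}$, $\mathrm{Ru}$.*

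**Theorem 2.** *For a nonabelian simple group $G$, the graph $\mathcal E(G)$ is $C_4$-free if and only if $G$ is isomorphic to one of:*

* *$L_2(q)$, $\mathrm{Sz}(q)$, $L_3(4)$, $A_7$, $M_{11}$, $J_1$, ${}^2F_4(2)'$;*
* *$L_3(p)$, with $p$ an odd prime of the form $2^k+1$ or $3\cdot2^k+1$;*
* *$U_3(p)$, with $p$ an odd prime of the form $2^k-1$ or $3\cdot2^k-1$.*

Theorem 1 extends the cograph and chordal classifications to the whole class of perfect graphs. Theorem 2 replaces the two inclusions in [BFP, Theorem B] by an equality, and solves the case $n=4$ of [BFP, Open Problem 1]. Together they show that $J_1$ is the only simple group whose enhanced power graph is $C_4$-free but imperfect.

We also record the sharp form of [BFP, Theorem A].

**Proposition 3.** *For any group $G$, if $\mathcal E(G)$ is $P_5$-free then it is chordal. This fails with $P_6$ in place of $P_5$.*

The proofs use the classification of finite simple groups. Element orders, power maps, centraliser orders and subgroups of individual groups are taken from the Atlas [At]. No machine computation is needed.

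## 2. Tools

Write $x\sim y$ if $\langle x,y\rangle$ is cyclic, allowing $x=y$. We use the following facts constantly.

* **(E1)** If $x\sim y$, then $x$ and $y$ commute. The converse holds when their orders are coprime.
* **(E2)** If $x\sim y$ and $|y|$ divides $|x|$, then $y\in\langle x\rangle$ and $N[x]\subseteq N[y]$. In particular, for a prime $r$, no essential edge joins two $r$-elements.
* **(E3)** If $x$ lies in a unique maximal cyclic subgroup, for instance if $C_G(x)$ is cyclic, then $N[x]$ is that subgroup. So $x$ lies on no essential edge.

If $H\le G$, then $\mathcal E(H)$ is an induced subgraph of $\mathcal E(G)$, and $\mathcal E^*(H)$ is a subgraph of $\mathcal E^*(G)$.

To show that a cyclic sequence of at least four elements is a hole, it suffices to check that consecutive terms are related by $\sim$ and other pairs are not. The terms are then automatically distinct.

### Criteria for perfectness

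Parity arguments based on (E2) appear in [BMZ]. The next two lemmas develop that idea.

**Lemma 2.1.** *Every edge of a hole is essential. If $\mathcal E^*(G)$ is bipartite, then $\mathcal E(G)$ is perfect.*

*Proof.* In $C_n$ ($n\ge4$) and in the complement of $C_n$ ($n\ge5$), distinct vertices have incomparable closed neighbourhoods. So all edges of such an induced subgraph are essential. For odd $n\ge5$ neither graph is bipartite. By the strong perfect graph theorem [CRST], a graph with no induced odd cycle of length at least 5, and no induced complement of one, is perfect. ∎

The *class graph* $K(G)$ has as vertices the conjugacy classes of subgroups of prime order. Two classes are joined if they belong to different primes and have commuting members. Its edges can be read from the power maps on elements of order $rs$, for distinct primes $r,s$.

**Lemma 2.2.** *The graph $\mathcal E^*(G)$ is bipartite provided that:*

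*(a) $K(G)$ is bipartite; and*

*(b) no element $y$ whose order is divisible by distinct primes $r,s$ lies both in a cyclic subgroup of order $r|y|$ and in one of order $s|y|$.*

*Proof.* Properly colour $K(G)$ with colours 0 and 1. A cyclic subgroup $C$ has at most one subgroup of prime order of each colour. Hence $C=C_{(0)}\times C_{(1)}$, where $C_{(i)}$ is either trivial or a Sylow subgroup of $C$ whose minimal subgroup has colour $i$. This decomposition is compatible with passing to subgroups of $C$. Write $x=x_0x_1$ accordingly.

Say that $x$ has *type $i$* if $x_i\neq1$ and some cyclic subgroup $C$ containing $x$ has $C_{(1-i)}\ne\langle x_{1-i}\rangle$. By (b), no element has both types.

Let $xy$ be essential and put $C=\langle x,y\rangle$. By (E2), neither $x$ nor $y$ generates $C$. After possibly exchanging them,
$$\langle x_0\rangle=C_{(0)}>\langle y_0\rangle,\qquad \langle y_1\rangle=C_{(1)}>\langle x_1\rangle .$$
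Thus $x$ has type 0 and $y$ has type 1. ∎

### Criteria for odd holes

**Lemma 2.3.** *Let $A,B\le G$ centralise each other, and let $r\ne s$ be primes. Suppose that:*

* *$t,v\in A$ commute and have orders $r,s$;*
* *$z\in A$ has order prime to $rs$ and commutes with neither $t$ nor $v$;*
* *$B$ contains an $r$-element $a$ and an $s$-element $b$ that do not commute.*

*Then $(z,a,v,t,b)$ is a hole.*

*Proof.* Consecutive terms commute and have coprime orders. The pairs $\{z,v\}$, $\{z,t\}$, $\{a,b\}$ do not commute. If $a\sim t$, then $t\in\langle a\rangle\le B$ by (E2), so $t$ commutes with $z$, a contradiction. Similarly $b\not\sim v$. ∎

The next lemma generalises the treatment of $J_1$ in [BCDD].

**Lemma 2.4.** *Suppose that classes $X,Y,Z$ of subgroups of orders $2,r,s$ form a triangle in $K(G)$. Suppose also that a member of $X$ is central in a Sylow 2-subgroup of $G$, and that $G$ has no element of order $2rs$. Then $\mathcal E(G)$ has an odd hole.*

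*Proof.* Let $\Gamma$ be the graph on $X\cup Y\cup Z$ joining commuting subgroups of different orders. Choosing generators identifies $\Gamma$ with an induced subgraph of $\mathcal E(G)$, and $\Gamma$ has no triangle. A shortest odd cycle in a graph is induced, so it suffices to show that $\Gamma$ is not bipartite.

Let $P\in X$. There is a walk of length 3 from $P$ to some conjugate $P^g$. Let $H$ be the stabiliser in $G$ of the component containing $P$, so that $g\in H$. If this component were bipartite, $g$ would exchange its two parts. The subgroup preserving the parts would then have index 2 in $H$. But it contains $N_G(P)$, and hence a Sylow 2-subgroup of $G$. This is impossible. ∎

For commuting elements $t,c$ of orders 2 and 3, define a bipartite graph $\Delta(t,c)$. Its vertices are the conjugates of $\langle t\rangle$ and of $\langle c\rangle$. Its edges are the conjugates of the pair $\{\langle t\rangle,\langle c\rangle\}$.

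**Lemma 2.5.** *A component of $\Delta(t,c)$ remains connected after deleting fewer than*
$$\min\left\{\frac{|C_G(t)|}{2|C_G(tc)|},\ \frac{|C_G(c)|}{|C_G(tc)|}\right\}$$
*vertices.*

*Proof.* The two numbers are lower bounds for the sizes of the $C_G(t)$-orbit of $\langle c\rangle$ and the $C_G(c)$-orbit of $\langle t\rangle$. So they are lower bounds for the two vertex degrees. Each component is edge-transitive. By Watkins' theorem [Wat], the vertex connectivity of a finite connected edge-transitive graph equals its minimum degree. ∎

## 3. The groups $L_3(q)$ and $U_3(q)$

Let $G=L_3^\varepsilon(q)$ be simple, with $\varepsilon=1$ in the linear case and $\varepsilon=-1$ in the unitary case. Put
$$q=p^f,\qquad d=(3,q-\varepsilon),\qquad m=(q-\varepsilon)/d .$$
If $m=1$, then $G$ is $L_3(2)$ or $L_3(4)$. All element orders are then prime powers, so there are no essential edges. Assume from now on that $m>1$.

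We use the standard description of centralisers in $G$ (see [SF]).

* **(F1)** A transvection $u$ has centraliser $Q\rtimes H$. Here $Q$ is nonabelian of order $q^3$, and has exponent $p$ if $p$ is odd. Its centre is elementary abelian of order $q$. The group $H$ is cyclic of order $m$, and $C_Q(h)=Z(Q)$ for $1\ne h\in H$. Every other nontrivial $p$-element has centraliser of order $q^2$.
* **(F2)** An element of order divisible by $p$ that is not a $p$-element has centraliser conjugate to $Z(Q)\times H$.
* **(F3)** A $p'$-element with noncyclic centraliser is conjugate into the diagonal torus $T\cong C_{q-\varepsilon}\times C_m$. In the unitary case we use an orthonormal basis. For odd $q$, the four-subgroup of $T$ has centraliser $T$.
* **(F4)** If $d=3$, let $c\in T$ be the image of $\mathrm{diag}(1,\omega,\omega^2)$, where $|\omega|=3$. Then $C_G(c)=T\rtimes C_3$.

**Proposition 3.1.** *Suppose that $m$ is a power of a prime $r$. Then each essential edge has exactly one end that is an $r$-element, so $\mathcal E^*(G)$ is bipartite. The other end is either a $p$-element or, when $d=3\neq r$, an element of order $3r^j$ with 3-part conjugate to $c^{\pm1}$.*

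*Proof.* An element as in (F2) lies in a unique maximal cyclic subgroup. So by (E3) and (F3), an end of an essential edge is a $p$-element or is conjugate into $T$. The group $T$ is an $r$-group unless $d=3\ne r$, in which case $T=\langle c\rangle\times O_r(T)$. This gives the stated possibilities for an end that is not an $r$-element.

By (E2), the two ends cannot both be $r$-elements, both be $p$-elements, or have orders $3r^i$ and $3r^j$. By (F4), no nontrivial $p$-element commutes with $c$. The result follows. ∎

**Proposition 3.2.** *If $m$ has distinct prime divisors $r,s$, then $\mathcal E(G)$ has a 5-hole.*

*Proof.* Here $q\ge9$. On the natural module use the form $(x,y)=\sum x_i\bar y_i$, where $\bar\lambda=\lambda$ if $\varepsilon=1$ and $\bar\lambda=\lambda^q$ if $\varepsilon=-1$.

There are nonzero $a,b$ with $a\bar a+b\bar b+1=0$. For $\varepsilon=-1$ this follows from surjectivity of the norm. For $\varepsilon=1$ and $q$ even, take $a\neq0,1$ and $b=a+1$. For $\varepsilon=1$ and $q$ odd, at most six of the $q+1$ points of the conic $(x,x)=0$ have a zero coordinate.

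Put
$$v_0=(a,b,1),\quad v_1=(0,1,-\bar b),\quad v_2=(1,0,0),\quad v_3=(0,1,0),\quad v_4=(1,0,-\bar a).$$
These span distinct projective points, and only $v_0$ is isotropic. For $i\ne j$, we have $(v_i,v_j)=0$ exactly when $i-j\equiv\pm1\pmod 5$.

Choose $g_i\in G$ induced by a map $x\mapsto x+\lambda_i(x,v_i)v_i$, as follows. Let $g_0$ be a transvection. For $i\ge1$ these maps induce the homologies with centre $\langle v_i\rangle$ and axis $v_i^\perp$, and those lying in $G$ form a cyclic group of order $m$. So we may give $g_1,g_2,g_3,g_4$ the orders $r,s,r,s$.

Consecutive $g_i$ commute and have coprime orders. If $i,j$ are distinct and not consecutive, then $g_i$ moves the centre $\langle v_j\rangle$ of $g_j$, so they do not commute. Hence $(g_0,\dots,g_4)$ is a hole. ∎

## 4. The other groups with perfect graph

**Proposition 4.1.** *The graph $\mathcal E^*(G)$ is bipartite for every group in Theorem 1(4).*

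*Proof.* Section 3 covers $L_3(q)$ and $U_3(q)$.

*The groups $L_2(q)$ and $\mathrm{Sz}(q)$.* An essential edge extends to an induced $P_4$ or $C_4$. Neither occurs here, by [BFP, Theorems A and B].

*The groups ${}^2G_2(q)$, $q\ge27$.* We use the following facts [War]. Sylow 2-subgroups are elementary abelian, and each involution has centraliser $C_2\times L_2(q)$. If $|x|$ has a prime divisor at least 5, then $C_G(x)$ is either cyclic or of the form $V\times L$. Here $V$ is a four-group and $L$ is cyclic of order $(q+1)/4$, which is prime to 6.

It follows that a nontrivial $\{2,3\}$-element is an involution, a 3-element, or a generator of a maximal cyclic subgroup of order 6.

We claim that exactly one end of each essential edge $xy$ is an involution. By (E2), at most one is. Suppose that neither is. By (E2) and (E3), we may assume that $|x|$ has a prime divisor at least 5 and that $C_G(x)=V\times L$.

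If $x\notin L$, then $\langle x\rangle L$ is the unique maximal cyclic subgroup containing $x$, contrary to (E3). So $x\in L$ and $N[x]=V\times L$. Now $y\in (V\times L)\setminus V$, so $C_G(y)$ is abelian and therefore equals $V\times L$. Hence $N[y]\subseteq N[x]$, a contradiction.

*The seventeen individual groups.* We have
$$A_7,\,A_8,\,M_{11},\,M_{12},\,M_{22},\,M_{23}<M_{24},$$
$$U_4(2),\,U_5(2),\,J_2,\,G_2(4)<\mathrm{Suz},\qquad {}^2F_4(2)'<\mathrm{Ru}.$$
So it suffices to apply Lemma 2.2 to the six groups below.

| $G$ | element orders maximal under divisibility |
|---|---|
| $L_4(3)$ | 8, 9, 12, 13, 20 |
| $U_4(3)$ | 5, 7, 8, 9, 12 |
| $G_2(3)$ | 7, 8, 9, 12, 13 |
| $M_{24}$ | 8, 10, 11, 12, 14, 15, 21, 23 |
| $\mathrm{Suz}$ | 11, 13, 14, 15, 18, 20, 21, 24 |
| $\mathrm{Ru}$ | 14, 15, 16, 20, 24, 26, 29 |

For the first three groups, every edge of $K(G)$ has exactly one end of order 2. For the others, the Atlas power maps give the following complete lists of edges. We name a class of subgroups by the class of a generator.

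* $M_{24}$: the hexagon 2A–3A–5A–2B–3B–7A–2A.
* $\mathrm{Suz}$: the hexagon 2A–3A–5B–2B–3C–5A–2A, and the edges 2A–3B, 2B–7A, 3A–7A. A bipartition is $\{2A,3C,5B,7A\}$, $\{2B,3A,3B,5A\}$.
* $\mathrm{Ru}$: the path 5A–2A–3A–5B–2B, and the edges 2B–7A, 2B–13A.

Thus (a) holds in all six cases.

Suppose that $y,r,s$ violate (b), with $r$ odd. Then $r|y|$ is an element order divisible by $r^2s$. The table forces $G=\mathrm{Suz}$ and $|y|=6$, with $y$ lying in cyclic groups of orders 12 and 18. But in $\mathrm{Suz}$, cubes of elements of order 18 lie in classes 6B and 6C, whereas squares of elements of order 12 lie in 6A, 6D and 6E. So (b) holds. ∎

## 5. Odd holes

### Symplectic groups

**Proposition 5.1.** *For $q\ge4$, both $\mathcal E(\mathrm{Sp}_4(q))$ and $\mathcal E(\mathrm{PSp}_4(q))$ have a 7-hole.*

*Proof.* If $q$ is even, choose primes $r\mid q-1$ and $s\mid q+1$. If $q$ is odd, put $r=4$ and choose an odd prime $s\mid q^2-1$, which exists since $q>3$. Then $r,s,q$ are pairwise coprime. The group $\mathrm{SL}_2(q)$ has elements of orders $r$ and $s$, and these have no eigenvalue $\pm1$.

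Write the natural module as $W\perp W'$, with hyperbolic bases $e,f$ and $e',f'$. Put $v=f+f'$. The planes $X=\langle e,v\rangle$ and $X'=\langle e',v\rangle$ are nondegenerate.

Choose $y_1,y_2,y_3$ of order $s$ with fixed spaces $X,X',W'$ respectively, and choose $z$ of order $r$ with fixed space $W$. Let $u_w$ be the transvection $x\mapsto x+(x,w)w$. We claim that
$$(u_e,\ y_1,\ u_v,\ y_2,\ u_{e'},\ y_3,\ z)$$
is a hole, and remains one modulo $\{\pm1\}$. For odd $q$, all terms except $z$ have odd order, so two terms commute modulo $\{\pm1\}$ only if they commute.

Consecutive terms commute and have coprime orders. The three transvections generate distinct subgroups of the same prime order, as do the three $y_i$. This remains true modulo $\{\pm1\}$, so there is no edge within either triple.

An element $g\in\{y_1,y_2,y_3,z\}$ commutes with $u_w$ only if $gw=\pm w$, that is, only if $w$ lies in the fixed space of $g$. This gives no further edges.

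Finally, $z$ preserves neither $X$ nor $X'$. Indeed $0\ne(z-1)v\in W'$ while $X\cap W'=0$, and $(z-1)X'=W'\not\subseteq X'$. So $z$ commutes with neither $y_1$ nor $y_2$. ∎

### The groups $G_2(q)$ and ${}^3D_4(q)$

For the subgroups used here, see [Co], [K1], [K2] and [GLS]. The arguments for $G_2(8)$ and ${}^3D_4(2)$ use consecutive vertices of orders 4, 6, 9. This pattern occurs in the pentagon found in $C_{36}\times C_6\times S_3$ in [BMZ].

**Proposition 5.2.** *For $q\ge5$, the graph $\mathcal E(G_2(q))$ has a 5-hole.*

*Proof.* Let $G=G_2(q)$.

*Case 1: $q$ odd.* The centraliser of an involution in $G$ is
$$\mathrm{SO}_4^+(q)=\{a\otimes b: a,b\in \mathrm{GL}_2(q),\ \det a\det b=1\}.$$
Choose $\delta=\pm1$ and an odd prime $s\mid q-\delta$. Let $a=\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$, where $\lambda\ne0$ is a square exactly when $\delta=1$. The centraliser of $a$ in $\mathrm{SL}_2(q)$ is cyclic of order $q-\delta$. Let $c$ be an element of order $s$ in it.

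The element $t=a\otimes a^{-1}$ is an involution different from $-1$. Let $u\in\mathrm{SL}_2(q)$ be a nontrivial unipotent element. Since the elements of order 4 generate $\mathrm{SL}_2(q)$, one of them, say $j$, does not commute with $c$. Consider
$$(t,\ 1\otimes c,\ u\otimes1,\ 1\otimes j,\ c\otimes1).$$

Consecutive terms commute and have coprime orders. The pairs $\{t,u\otimes1\}$, $\{1\otimes c,1\otimes j\}$ and $\{u\otimes1,c\otimes1\}$ do not commute. The elements $1\otimes c$ and $c\otimes1$ generate distinct groups of order $s$. Finally $t\not\sim1\otimes j$, because $(1\otimes j)^2=-1\ne t$. So this is a hole.

*Case 2: $q\ge16$ even.* One of $q\pm1$ is divisible by 3. It is not a power of 3, since $2^f\pm1=3^k$ forces $f\le3$. So it has distinct prime divisors $r,s$.

Apply Lemma 2.3 to $A\times B=\mathrm{SL}_2(q)\times\mathrm{SL}_2(q)<G$. Take $t,v$ in one cyclic torus of $A$, and let $z\in A$ be an involution. Take $a,b$ of orders $r,s$ in different tori of $B$.

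*Case 3: $q=8$.* The group $G$ contains $K=\mathrm{SU}_3(8)$, with centre $\langle c\rangle$ of order 3, and $N_G(\langle c\rangle)=K.2$. Let $S$ be the upper unitriangular Sylow 2-subgroup of $K$, with respect to a Witt basis. Then $R=Z(S)$ is a long root subgroup of $G$, elementary abelian of order 8. Moreover $C_G(R)=Q\rtimes\mathrm{SL}_2(8)$, where $|Q|=8^5$ and $Q/R$ is abelian.

Choose $x\in S$ of order 4 and put $t=x^2\in R$. Let $z=\mathrm{diag}(\lambda,\lambda^{-2},\lambda)\in K$, with $|\lambda|=9$. Then $\langle z^3\rangle=\langle c\rangle$ and $C_S(z)=R$.

Both $x$ and $c$ lie in $C_G(R)$. The image of $c$ in $\mathrm{SL}_2(8)$ has centraliser of order 9, so $x\in Q$. Therefore
$$|C_Q(x)|\ge |Q|/|R|=8^4>2\cdot8^3=|N_G(\langle c\rangle)|_2 .$$
Choose $h\in C_Q(x)$ not normalising $\langle c\rangle$, and choose $w\in R\setminus\langle t\rangle$. We claim that
$$(x,\ tc,\ z,\ w,\ c^h)$$
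is a hole.

We have $x,tc\in\langle xc\rangle$ and $tc,z\in\langle tz\rangle$. The other consecutive pairs commute and have coprime orders. The elements $x,z$ do not commute. By (E2), $w$ is adjacent to neither $x$ nor $tc$, and $c^h$ is adjacent to neither $tc$ nor $z$. ∎

**Proposition 5.3.** *For every $q$, the graph $\mathcal E({}^3D_4(q))$ has an odd hole.*

*Proof.* Since $G_2(q)<{}^3D_4(q)$ and ${}^3D_4(2)<{}^3D_4(4)$, only $q=2$ and $q=3$ need treatment.

*The group $G={}^3D_4(3)$.* Use root elements $x_\rho=x_\rho(1)$ of the subgroup $G_2(3)$, with simple roots $\alpha$ (short) and $\beta$ (long). The six long root subgroups generate $L\cong\mathrm{SL}_3(3)$. There is $z\in G$ of order 13 with $C_G(z)=\langle z\rangle\times L$ [K2].

The positive long root subgroups form a Sylow 3-subgroup of $L$. So $x_{\alpha+\beta}$ and $x_{2\alpha+\beta}$ lie outside $L$, and do not commute with $z$.

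The involution $t=h_\beta(-1)\in L$ centralises $x_\beta$ and $x_{2\alpha+\beta}$. It inverts $x_{\alpha+\beta}$ and $x_{3\alpha+\beta}$. The Chevalley relations in characteristic 3 give
$$[x_\beta,x_{\alpha+\beta}]=[x_{\alpha+\beta},x_{2\alpha+\beta}]=[x_{2\alpha+\beta},x_{3\alpha+\beta}]=1,\qquad [x_\beta,x_{3\alpha+\beta}]\ne1 .$$
Consider
$$(z,\ x_\beta,\ tx_{\alpha+\beta},\ x_{2\alpha+\beta},\ tx_{3\alpha+\beta}).$$
The orders are $13,3,2,3,2$, and consecutive terms commute. The two involutions are distinct, as are the two subgroups of order 3. The other three nonconsecutive pairs do not commute. So this is a hole.

*The group $G={}^3D_4(2)$.* By [At], $G$ has elements of orders 12 and 18, but none of order 36. The squares of the former and the cubes of the latter lie in the single class 6A. So we can choose $x,z$ of orders 4 and 9 such that $t=x^2$ commutes with $z$, $c=z^3$ commutes with $x$, and $tc\in6A$. The elements $x,z$ do not commute. The centraliser orders satisfy
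$$|C(t)|=258048,\quad |C(c)|=648,\quad |C(tc)|=72,$$
$$|C(z)|=54,\quad |C(tz)|=18,\quad 64\text{ divides }|C(x)|.$$

Thus there is $g\in C(z)\setminus C(t)$. As $|N_G(\langle c\rangle)|$ divides 1296, there is also $h\in C(x)\setminus N_G(\langle c\rangle)$. Then $\langle t^g\rangle,\langle c\rangle,\langle t\rangle,\langle c^h\rangle$ is a path in $\Delta(t,c)$. By Lemma 2.5, its ends remain connected after deleting $\langle t\rangle$ and $\langle c\rangle$.

Let $\Gamma$ be the subgraph of $\mathcal E(G)$ induced on $x$, $z$ and one generator of each remaining vertex of $\Delta(t,c)$. By (E2), every edge of $\Gamma$ joins a 2-element to a 3-element. Since $x\sim c^h$ and $z\sim t^g$, there is an $x$–$z$ path in $\Gamma$. A shortest one is induced and has odd length at least 3. By (E2), the only neighbours of $tc$ in $\Gamma$ are $x$ and $z$. Adding $tc$ gives an odd hole. ∎

### Further individual groups

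**Proposition 5.4.** *The enhanced power graph has an odd hole for each of*
$$S_8,\ \ A_9,\ \ L_5(2),\ \ \mathrm{SL}_5(3),\ \ \mathrm{SU}_5(3),\ \ \mathrm{Sp}_6(3),\ \ \mathrm{PSp}_6(3),\ \ J_1,\ \ J_3,\ \ \mathrm{McL}.$$

*Proof.* *The groups $S_8$ and $A_9$* (compare [BMZ]). For $S_8$, apply Lemma 2.3 to $S_5\times S_3$, with $t=(12)$, $v=(345)$ and $z=(12345)$. In $A_9$ there is the 7-hole
$$\big((12345),\ (678),\ (12)(34),\ (567),\ (12)(89),\ (345),\ (67)(89)\big).$$

*The four groups over $\mathbb F_3$.* Each contains commuting subgroups $A$ and $B=\mathrm{SL}_2(3)$, where $A$ is $\mathrm{SL}_3(3)$, $\mathrm{SU}_3(3)$ or $\mathrm{Sp}_4(3)$. In $A$, choose a noncentral involution $t$ and a transvection $v$ commuting with it. Choose $z\in A$ of order 13, 7 or 5 respectively, so that $C_A(z)=\langle z\rangle Z(A)$. The group $B$ has noncommuting elements of orders 4 and 3, so Lemma 2.3 applies.

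*The group $L_5(2)$.* Consider three classes of subgroups: those generated by transvections, those of order 3 with a 3-dimensional fixed space, and those of order 7. The subgroup $L_3(2)\times L_2(2)$ shows that they form a triangle in $K(G)$. Transvections are central in Sylow 2-subgroups. An element of order 7 has centraliser $C_7\times S_3$, so there is no element of order 42. Apply Lemma 2.4.

*The groups $J_1$ and $J_3$.* Each has one class of subgroups of order 2 and one of order 5. Each has elements of order 10 but none of order 30. An element of class 3A has centraliser of order 30 or 1080 respectively, and both numbers are divisible by 10. Apply Lemma 2.4.

*The group $G=\mathrm{McL}$.* Let $g$ have order 30, and put $t=g^{15}$, $c=g^{10}$, $z=g^6$. By [At],
$$|C(t)|=40320,\quad |C(c)|=29160,\quad |C(z)|=750,$$
$$|C(tc)|=360,\quad |C(tz)|=|C(cz)|=30 .$$
The subgroup $C(t)=2.A_8$ is maximal and does not contain $C(c)$. So these two subgroups generate $G$, and $\Delta(t,c)$ is connected. By Lemma 2.5, it remains connected after deleting fewer than 56 vertices.

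The subgroups of orders 2 and 3 in $C(z)$ are Sylow subgroups of $C(z)$. There are 25 of order 2 and at most 25 of order 3. Choose an involution $t'\ne t$ in $C(z)$. It does not commute with $c$, because $C(cz)=\langle g\rangle$.

Delete from $\Delta(t,c)$ all subgroups of $C(z)$ except $\langle t'\rangle$ and $\langle c\rangle$. At most 48 vertices are deleted. Choose one generator of each remaining subgroup, including $t'$ and $c$. These elements induce a connected subgraph of $\mathcal E(G)$ in which each edge joins elements of orders 2 and 3. A shortest $t'$–$c$ path in it is induced and has odd length at least 3. The element $z$ is adjacent only to its ends, so we obtain an odd hole. ∎

## 6. Proof of Theorem 1

Proposition 4.1 gives (4)⇒(3), Lemma 2.1 gives (3)⇒(1), and (1)⇒(2) is clear. It remains to find an odd hole for each nonabelian simple group $G$ not listed in (4). It suffices to find one in a subgroup.

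**Alternating groups.** The groups $A_5\cong L_2(4)$, $A_6\cong L_2(9)$, $A_7$ and $A_8$ are listed. The others contain $A_9$.

**Groups of Lie type.** Section 3 and Propositions 5.2 and 5.3 settle $L_3(q)$, $U_3(q)$, $G_2(q)$ and ${}^3D_4(q)$. Note that $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$. The remaining families are
$$L_n(q),\ U_n(q)\ \ (n\ge4),\qquad \mathrm{PSp}_{2n}(q)'\ \ (n\ge2),\qquad \mathrm P\Omega^{\varepsilon}_n(q)\ \ (n\ge7),$$
$${}^2F_4(q)',\quad F_4(q),\quad E_6(q),\quad {}^2E_6(q),\quad E_7(q),\quad E_8(q).$$
Each of the last five contains $F_4(q)$. It therefore contains $\mathrm{Sp}_6(q)$, which lies in a Levi subgroup of $F_4(q)$.

*Suppose $q\ge4$.* Every one of these groups contains $\mathrm{Sp}_4(q)$ or $\mathrm{PSp}_4(q)$. For the classical groups, use the natural embeddings together with $\mathrm{Sp}_4(q)<\mathrm{SL}_4(q)$, $\mathrm{Sp}_4(q)<\mathrm{SU}_4(q)$ and $\Omega_5(q)\cong\mathrm{PSp}_4(q)$. For ${}^2F_4(q)$, see [Mal]. Proposition 5.1 applies.

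*Suppose $q=3$.* The groups $L_4(3)$, $U_4(3)$ and $\mathrm{PSp}_4(3)\cong U_4(2)$ are listed. The other linear and unitary groups contain $\mathrm{SL}_5(3)$ or $\mathrm{SU}_5(3)$. The other symplectic groups and the exceptional groups contain $\mathrm{Sp}_6(3)$ or $\mathrm{PSp}_6(3)$. The orthogonal groups contain $\Omega_7(3)>S_9>S_8$. Proposition 5.4 applies.

*Suppose $q=2$.* The groups $L_4(2)\cong A_8$, $U_4(2)$, $U_5(2)$, $\mathrm{Sp}_4(2)'\cong L_2(9)$ and ${}^2F_4(2)'$ are listed. The other linear groups contain $L_5(2)$. All the rest contain $\mathrm{Sp}_6(2)>S_8$. Proposition 5.4 applies.

**Sporadic groups.** Eight are listed in (4). Each of the other eighteen contains a group treated in Section 5, as follows [At].

| $G$ | subgroup |
|---|---|
| $J_1$, $\mathrm{O'N}$ | $J_1$ |
| $J_3$ | $J_3$ |
| $J_4$ | $L_5(2)$ |
| $\mathrm{McL}$, $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{Co}_3$ | $\mathrm{McL}$ |
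| $\mathrm{HS}$, $\mathrm{HN}$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$, $\mathbb B$, $\mathbb M$ | $S_8$ |
| $\mathrm{He}$ | $\mathrm{Sp}_4(4)$ |
| $\mathrm{Ly}$ | $G_2(5)$ |
| $\mathrm{Th}$ | ${}^3D_4(2)$ |

This completes the proof. ∎

## 7. Proof of Theorem 2

The first lemma is from [BFP]. We include a short proof.

**Lemma 7.1.** *If $\mathcal E(G)$ has a 4-hole, then it has one whose vertices have prime power order. In any such hole, adjacent vertices have coprime orders.*

*Proof.* Let $(a_1,b_1,a_2,b_2)$ be a hole. If every primary component of $a_1$ were related by $\sim$ to every primary component of $a_2$, then $\langle a_1,a_2\rangle$ would be abelian with cyclic Sylow subgroups, and hence cyclic. So we may replace $a_1,a_2$ by unrelated primary components. Do the same for $b_1,b_2$. The relations $a_i\sim b_j$ persist, so we still have a hole. Coprimality follows from Lemma 2.1 and (E2). ∎

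**Lemma 7.2.** *Let $p$ be an odd prime. Suppose that for each $u\in G$ of order $p$, the group $C_G(u)$ has a normal subgroup $Q_u$ of exponent $p$ such that:*

* *$C_G(u)/Q_u$ is a cyclic 2-group, possibly trivial;*
* *$|Q_u|\le p^2$, or $Q_u$ is nonabelian of order $p^3$.*

*Then no 4-hole consisting of elements of prime power order contains a $p$-element.*

*Proof.* Let $(a_1,b_1,a_2,b_2)$ be such a hole, with $b_1$ a $p$-element. The groups $A=\langle a_1,a_2\rangle$ and $B=\langle b_1,b_2\rangle$ are noncyclic and centralise each other.

Take $w\in\langle b_1\rangle$ of order $p$. The $a_i$ are $p'$-elements of $C_G(w)$, so they are 2-elements. Hence both $b_j$ have odd order.

The quotient $A/(A\cap Q_w)$ is cyclic. Suppose $A\cap Q_w$ were central in $A$. Then $A$ would be abelian, hence a 2-group, hence cyclic, which is false. So there is $u\in A\cap Q_w$ that is not central in $A$, and $u$ has order $p$.

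The $b_j$ centralise $u$ and have odd order, so $B\le Q_u$. As $B$ is noncyclic, $|B|\ge p^2$. The hypothesis on $Q_u$ now gives $Z(Q_u)\le B$. Thus $u\in B$, so $u$ centralises $A$, a contradiction. ∎

By [BFP, Theorem B], as quoted in Section 1, we need only decide the groups ${}^2F_4(2)'$, ${}^2G_2(q)$, and $L_3^\varepsilon(q)$ with $m>1$.

(The group $J_3$ is missing from the table in the proof of that theorem, apparently through a misprint. It does have a 4-hole, in its subgroup $2^4{:}\mathrm{GL}_2(4)$. Take $b_1=\mathrm{diag}(\omega,1)$ of order 3. Let $a_1,a_2$ be distinct nontrivial translations along its fixed line, and let $b_2$ be the conjugate of $b_1$ by a translation off that line.)

**The Tits group.** The odd primes dividing ${}^2F_4(2)'$ are 3, 5 and 13. Elements of these orders have centralisers of orders 108, 50 and 13 respectively. There are no elements of order 25, so Lemma 7.2 applies for $p=5$ and $p=13$.

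There is one class of elements of order 3, and there are elements of order 12. Hence the centraliser of order 108 has a cyclic Sylow 2-subgroup, and therefore a normal 2-complement. This complement is a Sylow 3-subgroup of the whole group. It is nonabelian of order 27 and exponent 3, since $L_3(3)<{}^2F_4(2)'$. So Lemma 7.2 also applies for $p=3$.

A hole as in Lemma 7.1 contains an element of odd prime power order. Hence there is no 4-hole.

**The Ree groups, $q\ge27$.** By [War], an involution $t$ normalises a Sylow 3-subgroup $P$ such that $C_P(t)$ is elementary abelian of order $q$ and meets $Z(P)$ trivially. Choose $a_1,a_2\in C_P(t)$ generating a noncyclic group, and choose $1\ne g\in Z(P)$. Then $(a_1,t,a_2,t^g)$ is a 4-hole.

**The groups $L_3^\varepsilon(q)$ with $m>1$.** Use the notation of Section 3.

Suppose that $q$ is not prime. Choose $a_1,a_2\in Z(Q)$ generating a noncyclic group, $h\in H$ of prime order, and $g\in Q\setminus Z(Q)$. If $\langle h^g\rangle=\langle h\rangle$, then $[h,g]\in Q\cap H=1$, contrary to (F1). So $(a_1,h,a_2,h^g)$ is a 4-hole.

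If $m$ has distinct prime divisors $r,s$, then $T$ contains $C_r^2\times C_s^2$. Alternating bases of the two factors gives a 4-hole.

There remains the case where $q=p$ is prime and $m$ is a prime power. Since $m>1$, the prime $p$ is odd. So $m$ is even, and hence a power of 2. For odd $p$, this condition says exactly that $p-\varepsilon$ has the form $2^k$ or $3\cdot2^k$. We show that there is then no 4-hole.

Suppose that $(a_1,b_1,a_2,b_2)$ is a hole as in Lemma 7.1. By (F1), Lemma 7.2 applies, so no vertex is a $p$-element. By Proposition 3.1, we must have $d=3$, and we may assume that $a_1,a_2$ are 2-elements, $\langle b_1\rangle=\langle c\rangle$ and $|b_2|=3$.

By (F4), $O_2(T)$ is the unique Sylow 2-subgroup of $C_G(c)$. Its noncyclic subgroup $\langle a_1,a_2\rangle$ contains the four-subgroup of $T$. By (F3), it follows that $b_2\in T=\langle c\rangle\times O_2(T)$. Hence $b_2\in\langle b_1\rangle$, a contradiction. This proves Theorem 2. ∎

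## 8. Proof of Proposition 3

We apply the argument of [BFP, Theorem A] at both ends of a path. Let $(x_1,\dots,x_n)$ be a hole. Let $z$ and $z'$ generate maximal cyclic subgroups containing $\{x_n,x_1\}$ and $\{x_{n-1},x_n\}$ respectively.

The sets $N[z]=\langle z\rangle$ and $N[z']=\langle z'\rangle$ are cliques, so neither contains a further vertex of the hole. In particular they are distinct, and so $z\not\sim z'$. Thus $(z,x_1,\dots,x_{n-1},z')$ is an induced path on $n+1\ge5$ vertices. This proves the first assertion.

For the second, take $G=C_6\times C_6$, whose graph has a 4-hole. The identity is adjacent to every other vertex, and the elements of order 6 generate maximal cyclic subgroups. So the four interior vertices of an induced $P_6$ would have prime order. But the elements of prime order induce the join of two disjoint unions of cliques, and this contains no induced $P_4$. Hence $\mathcal E(G)$ is $P_6$-free. ∎
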